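\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{ass}[theo]{Assumption}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1. }}{\hfill$\bullet$\par\medskip}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ve{\varepsilon}
\def\La{\Lambda}

\begin{document}
\title{Uniform deviation inequalities for additive functionals of Markov processes: the deterministic equivalent determines the maximal local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Markov process with local times, a sub-invariant measure $\mu$ and truncated Green function bounded by $v(t)$. We prove a non-asymptotic deviation inequality that holds for all $\mu$-integrable additive functionals at once. It implies that, with probability at least $1-e^{-z}$, the maximal local time at time $t$ is at most a universal constant times
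$$\Big(\int_0^\infty\sqrt{v(te^{-r^2})}\,dr\Big)^2+z\,v(t/z).$$
We show that this bound can be reversed, for all $t>0$ and $z\ge1$, whenever the Green functions at different points are comparable. No symmetry, scaling, moment or off-diagonal assumption is made. This gives the order of all moments of the maximal local time, and its law of the iterated logarithm, for every continuous time random walk on every countable group. For L\'evy processes it shows that the Barlow--Hawkes condition for continuity of the local times is equivalent to an integral test on the resolvent density at the origin.
\end{abstract}

{\it Key words}: Harris recurrence, additive functionals, deviation inequalities, deterministic equivalent, maximal local time, random walks, L\'evy processes.

{\it MSC 2020}: 60J55, 60E15, 60F15, 60G50, 60G51

\section{Introduction}
Let $X$ be a Harris recurrent Markov process on a Polish space $E$, with invariant measure $\mu$, and write $A_t(f)=\int_0^tf(X_s)ds$. For positive integrable $f$, the size of $A_t(f)$ is given by one function $v(t)$, the {\it deterministic equivalent}, which goes back to Chen \cite{chen99}. It is a truncated Green function. L\"ocherbach and Loukianova \cite{LL} proved non-asymptotic deviation bounds in terms of $v$ for one fixed centered special function $f$, however slow the recurrence.

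Their motivation was model selection, where a whole class of functions has to be controlled at the same time. We take the full unit ball of $L^1(\mu)$ and study
$$L^*_t=\sup\{A_t(f):f\ge0,\ \mu(f)\le1\}.$$
In the null-recurrent case this is also the largest deviation of a centered functional:
$$L^*_t=\sup\{|A_t(f)|:\mu(f)=0,\ \mu(|f|)\le2\}.$$
(For one inequality consider $f^+$ and $f^-$. For the other, subtract $1_B/\mu(B)$ and let $\mu(B)\to\infty$.) When $X$ has local times $L^y_t$, the variable $L_t^*$ is their essential supremum in $y$. One would expect it to depend on the geometry of $E$ and on the correlations between local times at different points. Our main result is that {\it its order of magnitude is a function of $v$ alone}.

The version of $v$ that we use is given in (\ref{v}) below. Put
\begin{equation}\label{V}
V(t)=\Big(\int_0^\infty\sqrt{v(te^{-r^2})}\,dr\Big)^2,\qquad \Psi(t,z)=V(t)+z\,v(t/z).
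\end{equation}
We prove that for all $t>0$, all $z\ge1$ and every initial law,
\begin{equation}\label{main}
\P\big(L_t^*>C\,\Psi(t,z)\big)\ \le\ e^{-z}\ \le\ \P\big(L_t^*\ge c\,\Psi(t,z)\big).
\end{equation}
The first inequality holds whenever $v$ is finite, and $C$ is a numerical constant. The second holds when the on-diagonal Green functions at different points agree up to a factor $K$, and $c$ depends only on $K$. Random walks on groups and L\'evy processes have $K=1$. The term $zv(t/z)$ is the deviation of the local time at a single point, so $V(t)$ is the price of uniformity.

Earlier results on $L_t^*$ are of two kinds. Those of the first kind are explicit and concern particular models. Kesten \cite{kesten} treated Brownian motion, and Donsker and Varadhan \cite{DV} symmetric stable processes. Jain and Pruitt \cite{JP} and Chen \cite{chen00} treated walks on $\mathbb Z$ under a tail condition that covers the stable domains of attraction of index larger than one. For walks on $\mathbb Z^d$, $d\ge2$, see Erd\H os and Taylor \cite{ET}, Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}, and Bass and Rosen \cite{BR}. Kim, Kumagai and Wang \cite{KKW} treated symmetric jump processes with two-sided heat kernel estimates. Several of these works identify exact constants, which we do not.

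Results of the second kind are general, and are stated through the entropy of a metric built from the {\it off-diagonal} Green function. For L\'evy processes, Barlow and Hawkes \cite{BH} found an entropy condition that implies joint continuity of the local times, and Barlow \cite{barlow} proved that it is necessary. For symmetric processes, Marcus and Rosen \cite{MR} reduced boundedness and continuity to the same questions for a Gaussian field; see Ding, Lee and Peres \cite{DLP} for cover times. Without symmetry, sufficient conditions are due to Eisenbaum and Kaspi \cite{EK} and Marcus and Rosen \cite{MR13}.

Inequality (\ref{main}) is both explicit and general. To our knowledge it is new already for symmetric walks on $\mathbb Z$. It also shows that a L\'evy process with continuous resolvent densities $u^\lambda$ has jointly continuous local times if and only if
\begin{equation}\label{test}
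\int_e^\infty\frac{\sqrt{u^\lambda(0)}}{\lambda\sqrt{\log\lambda}}\,d\lambda<\infty .
\end{equation}
So continuity in space is decided by the law of the local time at one point.

Our method is chaining over time scales. Resolvents take the place of nets, and $\log(t/m)$ takes the place of the metric entropy at time scale $m$. For the lower bound we multiply a function $f$ with large $A_t(f)$ by a field of exponential martingales that live on a finer time scale. This field is close to $1$ on average, so it hardly changes $\mu(f)$, but it favours the points with excess local time.

Some of the ideas are classical. The martingales are those of Donsker--Varadhan theory, and the weights are in the spirit of Kahane's multiplicative chaos \cite{kahane}. The growth argument and the selection of regular scales are modelled on generic chaining \cite{tal}. Integrals of the shape (\ref{test}) are familiar from the Salem--Zygmund condition for random Fourier series \cite{MP}.

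Section 2 gives the setting and Section 3 the two main theorems, which are proved in Sections 4 and 5. Section 6 contains the applications.

\section{Notation}
Let $X$ be a Hunt process with infinite lifetime on a Polish space $(E,\mathcal E)$, with semigroup $(P_t)$ and usual filtration $(\mathcal F_t)$. Let $\mu$ be a $\sigma$-finite measure with $\mu P_t\le\mu$. The main example is a Harris process with its invariant measure, but recurrence will not be needed. We write $\P$ for the law under an arbitrary initial distribution. No constant depends on that distribution.

\begin{ass}\label{A}
There are continuous non-decreasing additive functionals $L^y$, $y\in E$, such that $(y,\omega)\mapsto L^y_t$ is $\mathcal E\otimes\mathcal F_t$-measurable and, almost surely,
$$A_t(f)=\int f(y)L_t^y\,\mu(dy)\quad\mbox{for all $t\ge0$ and all Borel $f\ge0$.}$$
For every $m>0$ the function $u_m(x,y)=\E_x\int_0^\infty e^{-s/m}dL^y_s$ is Borel, and
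\begin{equation}\label{v}
v(m):=\sup_{x,y}u_m(x,y)<\infty .
\end{equation}
\end{ass}

This assumption is in force throughout, except in Remark \ref{smooth}. The next one is used only for lower bounds.

\begin{ass}\label{B}
For each $y$, the measure $dL^y_s$ is almost surely carried by $\{s:X_s=y\}$. There is $K\ge1$ such that $u_m(y,y)\ge v(m)/K$ for all $y$ and $m$.
\end{ass}

The first part of Assumption \ref{B} gives $u_m(x,y)\le u_m(y,y)$, by the strong Markov property. It also gives $(1-e^{-1})u_t(y,y)\le\E_yL_t^y\le e\,u_t(y,y)$. Hence under Assumption \ref{B} the function $v(t)$ is comparable to $\E_yL^y_t$, which in the Harris case is a deterministic equivalent.

\begin{ex}\label{examples}\rm
1. Let $X$ be a rate one random walk with any step law on a countable group, or simple random walk on a transitive graph. Both assumptions hold with counting measure and $K=1$, and $v(m)=\int_0^\infty e^{-s/m}\P(X_s=X_0)ds$.

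2. Let $X$ be a real L\'evy process with exponent $\psi$ such that $\int{\rm Re}(1+\psi)^{-1}d\xi<\infty$ and $0$ is regular for $\{0\}$. Then $X$ has bounded continuous resolvent densities $u^\lambda$, and local times that satisfy both assumptions with Lebesgue measure and $K=1$; see \cite[Chapters II and V]{bertoin} and \cite{GK}. Here $u_m(x,y)=u^{1/m}(y-x)$ and
$$v(1/\lambda)=u^\lambda(0)=\frac1{2\pi}\int{\rm Re}\,\frac1{\lambda+\psi(\xi)}\,d\xi .$$
\end{ex}

\subsection{On resolvents and the deterministic equivalent}
Put $k_m=u_m/m$ and
$$R_mf(x)=\int k_m(x,y)f(y)\mu(dy)=\frac1m\int_0^\infty e^{-s/m}P_sf(x)ds,\qquad \ell_s^m(y)=\int_0^sk_m(X_r,y)dr .$$
The operators $R_m$ commute. Moreover
\begin{equation}\label{k}
k_m\le\frac{v(m)}m,\qquad\int k_m(x,y)\mu(dy)=1,\qquad\int k_m(x,y)\mu(dx)\le1 ,
\end{equation}
the last inequality for $\mu$-almost every $y$, since $\mu R_m\le\mu$. By Fubini's theorem,
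\begin{equation}\label{ell}
\int f\ell_s^m\,d\mu=A_s(R_mf),\qquad\int\ell^m_s\,d\mu=\int L_s\,d\mu=s .
\end{equation}
For $a\ge1$ the resolvent equation reads $u_{am}(\cdot,y)=u_m(\cdot,y)+(a-1)R_{am}u_m(\cdot,y)$. Therefore
\begin{equation}\label{mono}
v(m)\le v(am)\le a\,v(m).
\end{equation}
It follows that $v\le V$, and that $V$ is either finite everywhere or infinite everywhere. Also, $\Psi$ is non-decreasing in each variable, and multiplying one variable by $a\ge1$ multiplies $\Psi$ by at most $a$.

\subsection{On exponential martingales}
Fix $y$. The process $e^{-s/m}u_m(X_s,y)+\int_0^se^{-r/m}dL^y_r$ is a c\`adl\`ag martingale, and hence so is $u_m(X_s,y)+L^y_s-\ell^m_s(y)$. For a function $h=1+\sum_{i=1}^2\theta_iu_{m_i}(\cdot,y)$ with values in $[\frac12,2]$, define
\begin{equation}\label{D}
I_s=\sum_{i=1}^2\theta_i\int_0^s\frac{dL^y_r-d\ell_r^{m_i}(y)}{h(X_r)},\qquad D_s=\frac{h(X_s)}{h(X_0)}\,e^{I_s}.
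\end{equation}
The exponent $I$ is continuous and of finite variation. Integration by parts shows that $D$ is a positive local martingale with $D_0=1$.

\section{The deviation inequalities}
The first theorem concerns the functions $f-R_mf$, which are centered when $\mu$ is invariant. It is a Bernstein inequality whose exceptional event does not depend on $f$.

\begin{theo}\label{upper}
Suppose that $V$ is finite. Let $0<m\le t$, $z\ge1$ and $0<\ve\le1$. With probability at least $1-e^{-z}$, for all $s\le t$ and all $f\in L^1(\mu)$,
\begin{equation}\label{bern}
|A_s(f-R_mf)|\le\ve A_s(R_m|f|)+\frac{5440}{\ve}\,\mu(|f|)\Big[V(m)+v(m)\Big(z+\log\frac tm\Big)\Big].
\end{equation}
In particular, for all $t>0$ and $z\ge1$,
\begin{equation}\label{up}
\P\big(L_t^*>11000\,\Psi(t,z)\big)\le e^{-z}.
\end{equation}
\end{theo}

\begin{theo}\label{lower}
Suppose that Assumption \ref{B} holds. There are $c,C>0$, depending only on $K$, such that for all $t>0$ and $z\ge1$,
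\begin{align}
&\P\Big(\sqrt{L_t^*}\ge c\sqrt{V(t)}-C\sqrt{z\,v(t)}\Big)\ge1-e^{-z},\label{low1}\\
&\P\big(L_t^*\ge c\,\Psi(t,z)\big)\ge e^{-z}.\label{low2}
\end{align}
If $V$ is infinite, then $L_t^*=\infty$ almost surely.
\end{theo}

Since $\Psi(t,z)\le(1\vee z/p)\Psi(t,p)$, integrating (\ref{up}) and using (\ref{low2}) with $z=p$ gives the following.

\begin{cor}\label{moments}
Under Assumption \ref{B}, for all $t>0$ and $p\ge1$,
$$\big(\E(L_t^*)^p\big)^{1/p}\asymp\Big(\int_0^\infty\sqrt{v(te^{-r^2})}\,dr\Big)^2+p\,v(t/p),$$
with constants depending only on $K$. For the processes of Example \ref{examples} they are numerical.
\end{cor}

\begin{rem}\rm
For a random walk and large $t$, the corollary gives for instance
$$\begin{array}{l|l}
v(t)\asymp&\E L^*_t\asymp\\ \hline
t^\gamma,\quad0<\gamma\le1&v(t)\\
\exp((\log t)^\gamma),\quad0<\gamma<1&v(t)(\log t)^{1-\gamma}\\
(\log t)^\gamma,\quad\gamma\ge0&v(t)\log t .
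\end{array}$$
\end{rem}

\section{Proof of Theorem \ref{upper}}
We begin with a single time scale.

\begin{prop}\label{one}
Let $m,t,z>0$ and $0<\ve\le\frac12$. With probability at least $1-e^{-z}$, for all $s\le t$ and all bounded $f\ge0$ with $\mu(f)\le1$,
$$|A_s(f)-A_s(R_mf)|\le2\ve A_s(f)+\frac{2v(m)}\ve\Big[z+\log\Big(1+\frac{2t\|f\|_\infty}{v(m)}\Big)\Big].$$
\end{prop}

\begin{proof}
Put $\theta=\ve/v(m)$ and $Z^\pm_s(y)=\theta\,[\pm(L_s^y-\ell_s^m(y))-2\ve L_s^y]$. Use (\ref{D}) with $h=1\pm\theta u_m(\cdot,y)$. Since $(1+\ve)^{-1}\ge1-\ve$ and $(1-\ve)^{-1}\le1+2\ve$, we have $Z^\pm\le I$, and so $e^{Z^\pm}\le2D$. By the maximal inequality for positive supermartingales, for every $x$,
$$\E_x\sup_{s\ge0}e^{Z_s^\pm/2}\le\int_0^\infty(1\wedge2r^{-2})\,dr<3 .$$
Now $e^{Z_s/2}-1=\frac12\int_0^se^{(Z_s-Z_r)/2}dZ_r$ for $Z=Z^\pm$, while $dZ^+\le\theta\,dL^y$ and $dZ^-\le\theta\,d\ell^m(y)$. Optional projection and the strong Markov property give
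$$\sum_\pm\E\sup_{s\le t}\big(e^{Z_s^\pm(y)/2}-1\big)\le\tfrac32\,\theta\,\E\big(L_t^y+\ell_t^m(y)\big).$$
Let $W=\sum_\pm\int\sup_{s\le t}(e^{Z^\pm_s/2}-1)d\mu\ge0$. By (\ref{ell}), $\E W\le3\theta t\le2t/v(m)$. So $W\le2te^z/v(m)$ with probability at least $1-e^{-z}$. For $f$ as in the statement, Jensen's inequality gives
$$\exp\Big(\frac12\int fZ^\pm_sd\mu\Big)\le1+\int f\,(e^{Z^\pm_s/2}-1)d\mu\le1+\|f\|_\infty W .$$
Take logarithms and use (\ref{ell}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $\La_j=2^j(z+\log(t/m))$ for $j\ge0$. Put $m_0=m$ and $m_j=te^{-\La_j}$ for $j\ge1$. Let $a_j=\sqrt{\La_jv(m_j)}$ and $S=\sum_{j\ge0}a_j$. For $j\ge1$ we have $a_j\le4\int_{\sqrt{\La_{j-1}}}^{\sqrt{\La_j}}\sqrt{v(te^{-r^2})}dr$. Since $te^{-(r+\sqrt{\La_0})^2}\le me^{-r^2}$ for $r\ge0$, it follows that
\begin{equation}\label{S}
S\le a_0+4\sqrt{V(m)},\qquad S^2\le17\,\big(\La_0v(m)+V(m)\big).
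\end{equation}
Let $\ve_j=\ve a_j/(8S)$ and $e_j=10a_j^2/\ve_j$, so that $\sum\ve_j=\ve/8$ and $\sum e_j=80S^2/\ve$. Apply Proposition \ref{one} with $(m_j,\ve_j,2\La_j)$ in place of $(m,\ve,z)$. We have $\sum e^{-2\La_j}\le e^{-z}$ and $\log(1+2e^{2\La_j})\le3\La_j$. So with probability at least $1-e^{-z}$, for all $j\ge0$ and $s\le t$,
\begin{equation}\label{level}
|A_s(g)-A_s(R_{m_j}g)|\le2\ve_jA_s(g)+e_j\quad\mbox{if }0\le g\le\frac{v(m_j)e^{2\La_j}}t\mbox{ and }\mu(g)\le1 .
\end{equation}

We work on this event. Let $f\ge0$ be bounded with $\mu(f)\le1$, and put $x_j=A_s(R_{m_j}f)$. By (\ref{mono}), $v(m_j)e^{2\La_j}/t\ge e^{\La_j}v(m)/m$ for $j\ge1$. Thus (\ref{level}) applies to $g=f$ for large $j$, and $x_j\to A_s(f)$.

Both $R_{m_j}f$ and $R_{m_{j+1}}f$ are bounded by $v(m_{j+1})/m_{j+1}=v(m_{j+1})e^{2\La_j}/t$. Apply (\ref{level}) at level $j+1$ to the first and at level $j$ to the second. As the resolvents commute,
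$$|x_{j+1}-x_j|\le2\ve_{j+1}x_j+2\ve_jx_{j+1}+e_j+e_{j+1}.$$
The $x_j$ are bounded, so $T=\sum|x_{j+1}-x_j|$ is finite. Since $x_j\le x_0+T$, we get $T\le\frac\ve2(x_0+T)+160S^2/\ve$. Hence
$$|A_s(f)-x_0|\le T\le\ve x_0+320S^2/\ve .$$
With (\ref{S}) and homogeneity, this is (\ref{bern}) for bounded $f\ge0$. The general case follows by monotone convergence and by splitting $f=f^+-f^-$.

For (\ref{up}), take $\ve=1$ and $m=t/z$. Then $A_t(R_m|f|)\le zv(t/z)\mu(|f|)$ by (\ref{k}), and $z+\log z\le2z$.
\end{proof}

\begin{rem}\label{smooth}\rm
The upper bound extends to processes without local times, such as multidimensional diffusions. Suppose that $P_\delta(x,dy)=p_\delta(x,y)\mu(dy)$ for some $\delta>0$, with $p_\delta$ bounded and Borel. Put $L^y_t=\int_0^tp_\delta(X_s,y)ds$, and define $u_m$, $\ell^m$, $v$ and $V$ from this family. Keep $R_m$ as the resolvent of $X$. The proof of Proposition \ref{one} then gives its conclusion with $A_s(P_\delta\,\cdot)$ in place of $A_s$. The first bound in (\ref{k}) becomes $R_mP_\delta g\le\mu(g)v(m)/m$ for $g\ge0$, so the chaining applies to $f=P_\delta g$. Hence, with probability at least $1-e^{-z}$,
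$$|A_t(P_{2\delta}g)|\le11000\,\Psi(t,z)\,\mu(|g|)\quad\mbox{for all }g\in L^1(\mu).$$
\end{rem}

\section{Proof of Theorem \ref{lower}}
Assumption \ref{B} holds in this section, and $t$ is fixed. For $\La>0$ put
$$b_\La=\frac{v(te^{-\La})}{te^{-\La}},\qquad\mathcal C_\La=\{f:0\le f\le b_\La,\ \mu(f)\le1\},\qquad M_\La=\sup_{f\in\mathcal C_\La}A_t(f).$$
The supremum may be restricted to a countable $L^1$-dense subset, so it is measurable. By (\ref{mono}), $M_\La$ is non-decreasing in $\La$. Clearly $M_\La\le L_t^*$. We will show that $\sqrt{M_\La}$ gains a multiple of $\sqrt{\La v(te^{-\La})}$ at each scale of a suitable sequence. Below, ``$\La$ large'' means larger than a constant that depends only on $K$.

\subsection{A bound from one scale}
\begin{prop}\label{sud}
(a) For $z\ge1$, $\ \P\big(L_t^*\ge zv(t/z)/(8K)\big)\ge e^{-z}$.

(b) For $\La$ large, $\ \P\big(M_\La<\La v(te^{-\La})/(4K)\big)\le64\La e^{-\La/2}$.
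\end{prop}

\begin{proof}
Let $\zeta$ be an independent exponential time with mean $m$. By Kac's moment formula, $L^y_\zeta$ is exponential with mean $u_m(y,y)$ under $\P_y$. So for $a,T>0$,
$$\P_y(L_T^y\ge a)\ge p:=e^{-Ka/v(m)}-e^{-T/m}.$$
Define
$$Y=\int\mu(dy)\int_0^T1\{L^y_{s+T}-L^y_s\ge a\}\,dL_s^y .$$
Then $0\le Y\le T$. Optional projection for each $y$, and (\ref{ell}), give $\E_xY\ge pT$ for all $x$.

(a) Take $T=t/2$, $m=t/(4z)$ and $a=zv(m)/(2K)\ge zv(t/z)/(8K)$. Then $\P(Y>0)\ge p=e^{-z/2}-e^{-2z}\ge e^{-z}$. On $\{Y>0\}$ the set $\{y:L^y_t\ge a\}$ has positive measure, so $L^*_t\ge a$.

(b) Take $m=te^{-\La}$, $T=m\La$ and $a=\La v(m)/(4K)$. Then $p\ge\frac12e^{-\La/4}$. Let $n=\lfloor t/(2T)\rfloor\ge t/(4T)$, and let $Y_i$ be $Y$ computed for the path shifted by $2iT$, $0\le i<n$. The variables $Y_i-\E(Y_i|\mathcal F_{2iT})$ are orthogonal and bounded by $T$. By Chebyshev's inequality, $\sum Y_i\ge npT/2\ge pt/8$ outside an event of probability at most $4/(np^2)\le64\La e^{-\La/2}$.

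In that case $B=\{y:L^y_t\ge a\}$ satisfies $A_t(1_B)\ge pt/8$, and $\mu(B)\le t/a$. If $\mu(B)\ge1/b_\La$, the function $1_B/\mu(B)$ shows that $M_\La\ge a$. Otherwise $b_\La1_B\in\mathcal C_\La$, and $M_\La\ge b_\La pt/8\ge v(m)e^{3\La/4}/16\ge a$.
\end{proof}

\subsection{Averaging the martingales over space}
The next estimate replaces the usual two-point calculation. It rests on the fact that local time has total mass $s$ at time $s$.

\begin{prop}\label{avg}
Let $m_1,m_2\le\bar m\le1$ and $|\theta_1|,|\theta_2|\le1$, and suppose that the function $h$ of (\ref{D}) takes values in $[\frac12,2]$ for every $y$. Write $D_s(y)$ for the corresponding process. Let $\tau_y\le1$ be stopping times, jointly measurable in $(y,\omega)$, such that $D_s(y)\le B$ for $s\le\tau_y$. If $\Phi$ is a measurable map from $E$ to a separable Hilbert space and $\|\Phi\|\le N$ $\mu$-almost everywhere, then
$$\E\Big\|\int\Phi(y)\big(D_{\tau_y}(y)-1\big)\mu(dy)\Big\|^2\le CB^2N^2\,\bar m,$$
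where $C$ is a numerical constant.
\end{prop}

\begin{proof}
Divide $[0,1]$ into at most $2/\bar m$ intervals of length at most $\bar m$. Let $[r,s]$ be one of them. Write $\Delta$ for increments over $[r,s]$, $\bar u=u_{\bar m}$ and $\sigma_y=(\tau_y\vee r)\wedge s$. Since $|a-a'|\le B|\log a-\log a'|$ for $a,a'\in(0,B]$, formula (\ref{D}) gives
$$|D_{s\wedge\tau_y}(y)-D_{r\wedge\tau_y}(y)|\le4B\big[\bar u(X_{\sigma_y},y)+\bar u(X_r,y)+\Delta L^y+\Delta\ell^{m_1}(y)+\Delta\ell^{m_2}(y)\big].$$
The $\mu$-integral of the bracket is at most $U+4\bar m$, where $U=\int\bar u(X_{\sigma_y},y)\mu(dy)$.

The process $q\mapsto e^{-q/\bar m}\bar u(X_q,y')$ is a supermartingale. So for any stopping time $\sigma$ with values in $[r,s]$,
$$\E\Big(\int\bar u(X_{\sigma_{y'}},y')1_{\{\sigma\le\sigma_{y'}\}}\mu(dy')\,\Big|\,\mathcal F_\sigma\Big)\le e\int\bar u(X_\sigma,y')\mu(dy')=e\bar m .$$
Taking $\sigma=r$ gives $\E U\le e\bar m$. Write $U^2$ as a double integral, use symmetry in $(y,y')$ and take $\sigma=\sigma_y$. This gives $\E U^2\le2e\bar m\,\E U\le2e^2\bar m^2$.

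Thus $\int\Phi(y)(D_{s\wedge\tau_y}(y)-D_{r\wedge\tau_y}(y))\mu(dy)$ converges absolutely and has second moment at most $CB^2N^2\bar m^2$. The stopped processes are bounded martingales. By Fubini's theorem, the terms belonging to different intervals are therefore orthogonal. Summing over the intervals ends the proof.
\end{proof}

\subsection{The growth step}
Call $j\ge0$, or $\La=2^j$, {\it regular} if
$$v(te^{-\La/2^i})\le8^i\,v(te^{-\La})\quad\mbox{for }0\le i\le j .$$
Put $c_0=2^{-11}K^{-3/2}$ and $c_1=c_0/(10K)$. Let $\kappa=2^{-n_0}$ be the largest power of two not exceeding $2^{-25}c_0^2/K^2$.

\begin{prop}\label{growth}
Let $\La$ be regular and large, and put $m=te^{-\La}$. If $\La v(m)/(16K)\le\alpha\le\La^4v(m)$, then
$$\P\Big(M_{\kappa\La}>\alpha,\ \ \sqrt{M_\La}\le\sqrt\alpha+c_1\sqrt{\La v(m)}\Big)\le3e^{-\kappa\La}.$$
\end{prop}

\begin{proof}
Changing the unit of time, or multiplying $\mu$ by a constant, multiplies $M_\La$, $M_{\kappa\La}$ and $v(m)$ by the same factor. So we may assume $t=1$ and $v(m)=1$. Put $m_0=e^{-\La/8}$ and $m_1=e^{-\La/2}$. By regularity and (\ref{mono}),
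$$1\le v(m_1)\le8,\qquad1\le v(m_0)\le512,\qquad v(1)\le e\La^3,\qquad b:=b_{\kappa\La}\le e\La^3e^{\kappa\La}.$$
We use the parameters
$$\theta=c_0\sqrt{\La/\alpha},\qquad\rho=\theta/K,\qquad\beta=\rho/32,\qquad\eta=\La^{-2},\qquad q=\log(16/\eta).$$
The bounds on $\alpha$ give $c_0\La^{-3/2}\le\theta\le1/(512K)$. In particular $\eta/\rho\to0$ as $\La\to\infty$, uniformly in $\alpha$.

For each $y$ write $u=u_m(\cdot,y)$, $\tilde u=u_{m_1}(\cdot,y)$, $\ell=\ell^m(y)$ and $\tilde\ell=\ell^{m_1}(y)$. Let $(I,D)$, $(I',D')$ and $(I'',D'')$ be the processes (\ref{D}) associated with
$$h=1+\theta u,\qquad h'=1+2\theta u,\qquad h''=1+\theta u-\beta\tilde u .$$
Stop all three at
$$\tau_y=1\wedge\inf\{s:\max(I_s,I'_s,I''_s)\ge\La/16\},$$
and denote the values of $D,D',D''$ at $\tau_y$ by $H(y),H'(y),H''(y)$. Up to time $\tau_y$ the three processes are bounded by $B=4e^{\La/16}$. The field $H$ will be our weight. The fields $H'$ and $H''$ serve to describe the points that $H$ favours.

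\medskip
{\it Step 1: a good event.} We claim that, outside an event of probability $3e^{-\kappa\La}$, the following hold for all $f\in\mathcal C_{\kappa\La}$, with $g=R_{m_0}f$:
\begin{align}
&\max\big(\mu(gH),\mu(gH'),\mu(gH'')\big)\le1+\eta,\label{g1}\\
&\mu(gH\tilde\ell_1)\ge\mu(g\tilde\ell_1)-\eta,\label{g2}\\
&\mu(g\tilde\ell_1)\ge(1-\rho/32)A_1(f)-\rho\alpha/32 .\label{g3}
\end{align}

For (\ref{g1}), apply Proposition \ref{avg} with $\bar m=m_1$ and $\Phi(y)=k_{m_0}(y,\cdot)\in L^2(\mu)$. Then $g(y)=\langle\Phi(y),f\rangle$ and $\|f\|_2^2\le b$, and $\|\Phi\|^2\le512e^{\La/8}$ by (\ref{k}). As $\kappa\le1/16$,
$$\E\sup_f|\mu(g(H-1))|\le C\big(bB^2e^{\La/8}e^{-\La/2}\big)^{1/2}\le C\La^{3/2}e^{-3\La/32}.$$
The same holds for $H'$ and $H''$. Recall also that $\mu(g)\le1$.

For (\ref{g2}), note that $h$ involves only the scale $m$. So we may apply Proposition \ref{avg} to $H$ with $\bar m=m$ and $\Phi(y)=k_{m_1}(\cdot,y)\otimes k_{m_0}(y,\cdot)\in L^2(\mu\otimes\mu)$. By (\ref{k}), $\|\Phi\|^2\le4096e^{5\La/8}$ almost everywhere. The occupation formula gives $g(y)\tilde\ell_1(y)=\langle\Phi(y),L_1\otimes f\rangle$. Kac's formula gives $\E(L_1^x)^2\le2ev(1)\E L^x_1$, so $\E\|L_1\|_2^2\le2e^2\La^3$. By the Cauchy--Schwarz inequality,
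$$\E\sup_f|\mu(g\tilde\ell_1(H-1))|\le C\big(\La^3bB^2e^{5\La/8}e^{-\La}\big)^{1/2}\le C\La^3e^{-3\La/32}.$$
By Markov's inequality, (\ref{g1}) or (\ref{g2}) fails with probability at most $C\La^5e^{-3\La/32}\le e^{-\kappa\La}$.

For (\ref{g3}), we have $\mu(g\tilde\ell_1)=A_1(R_{m_1}R_{m_0}f)$. Use Proposition \ref{one} for $f$ at scale $m_0$ and for $g$ at scale $m_1$, with $\ve=\rho/128$ and $z=\kappa\La$. Both functions are bounded by $b$, and $\log(1+2b)\le2\kappa\La$ for $\La$ large. So outside an event of probability $2e^{-\kappa\La}$,
$$\mu(g\tilde\ell_1)\ge(1-4\ve)A_1(f)-6144\,\kappa\La/\ve .$$
Since $\La=\rho^2K^2\alpha/c_0^2$, the last term is at most $\rho\alpha/32$ by the choice of $\kappa$. This proves the claim.

The rest of the argument is pathwise. We work on the good event, suppose that $M_{\kappa\La}>\alpha$, and show that
\begin{equation}\label{goal}
M_\La>\alpha(1+\rho/4).
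\end{equation}
This suffices, because $\sqrt{\alpha(1+\rho/4)}\ge\sqrt\alpha(1+\rho/10)=\sqrt\alpha+c_1\sqrt\La$.

We may suppose that $M_\La\le2\alpha$. The operators $R_m$ and $R_{m_1}$ map $\{f\ge0:\mu(f)\le1\}$ into $\mathcal C_\La$. By (\ref{ell}) it follows that
\begin{equation}\label{2a}
\ell_1\le2\alpha\quad\mbox{and}\quad\tilde\ell_1\le2\alpha\qquad\mu\mbox{-almost everywhere.}
\end{equation}
Choose $f\in\mathcal C_{\kappa\La}$ with $A_1(f)>\alpha$, put $g=R_{m_0}f$, and let
$$G=\{y:H\ge\eta,\ H\ge\eta H',\ H\ge\eta H''\}.$$
By (\ref{g1}),
\begin{equation}\label{Gc}
\mu(gH1_{G^c})\le\eta\,\mu\big(g(1+H'+H'')\big)\le5\eta .
\end{equation}
For $y\in G$ we have, at time $\tau_y$,
\begin{equation}\label{onG}
I\ge-q,\qquad I'-I\le q,\qquad I''-I\le q .
\end{equation}
In Steps 2 and 3 we fix $y\in G$ such that (\ref{2a}) holds and $dL^y$ is carried by $\{X=y\}$. By Fubini's theorem this excludes only a $\mu$-null set. Put $w=u(y)$ and $\tilde w=\tilde u(y)$. Then $u\le w$, $1/K\le w\le1$ and $\tilde u\le\tilde w\le8$.

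\medskip
{\it Step 2: $\tau_y=1$.} Since $h\le1+\theta w$ and $h'\ge1$, at all times
\begin{equation}\label{II}
I\le\frac{\theta(L-\ell)}{1+\theta w},\qquad I'\ge\frac{2\theta L}{1+2\theta w}-2\theta\ell\ge\frac{2\theta(L-\ell)}{1+2\theta w}-4\theta^2\ell .
\end{equation}
Subtracting, we obtain
$$I'-I\ge\frac{\theta(L-\ell)}{(1+\theta w)(1+2\theta w)}-4\theta^2\ell\ge\frac I{1+2\theta w}-4\theta^2\ell .$$
By (\ref{2a}) and (\ref{onG}), $I_{\tau_y}\le2q+16\theta^2\alpha$. Hence all three exponents at time $\tau_y$ are at most $3q+16c_0^2\La$, which is less than $\La/16$ for $\La$ large. They are continuous, so $\tau_y=1$.

\medskip
{\it Step 3: the local time at $y$ exceeds its coarse average.} All processes are now taken at time $1$. Since $1/h''-1/h=\beta\tilde u/(hh'')$,
$$\frac{I''-I}\beta=\theta\int_0^1\frac{\tilde u}{hh''}(X_s)\,(dL_s-d\ell_s)-\frac L{h''(y)}+\int_0^1\frac{d\tilde\ell_s}{h''(X_s)} .$$
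We bound the three terms from below.
\begin{itemize}
\item We have $1-2\theta\le1/(hh'')\le1+\theta$. Also $\tilde u\le\tilde w$, with equality where $L$ increases. So the first term is at least $\theta\tilde w(L-\ell)-16\theta^2L-8\theta^2\ell$. By (\ref{onG}) and (\ref{II}), $\theta\tilde w(L-\ell)\ge-16q$.
\item We have $h''(y)\ge1+\rho-8\beta=1+3\rho/4$. So the second term is at least $-(1-3\rho/4+\theta^2)L$.
\item We have $1/h''\ge1-\theta u$ and $\int_0^1u(X_s)d\tilde\ell_s=m_1^{-1}\int_0^1(u\tilde u)(X_s)ds\le8(m/m_1)\ell$. So the third term is at least $\tilde\ell-8\theta e^{-\La/2}\ell$.
\end{itemize}
Together with $I''-I\le q$ and (\ref{2a}), this gives
$$\big(1-\tfrac34\rho+17\theta^2\big)L\ \ge\ \tilde\ell-16\theta^2\alpha-\big(q/\beta+16q+16\theta e^{-\La/2}\alpha\big).$$
As $\theta\le1/(512K)$, we have $17\theta^2\le\rho/4$ and $16\theta^2\alpha\le\rho\alpha/32$. As $\rho^2\alpha=c_0^2\La/K^2$ and $q=O(\log\La)$, the last bracket is at most $\rho\alpha/32$ for $\La$ large. Thus $(1-\rho/2)L\ge\tilde\ell-\rho\alpha/16$. Since $L\ge0$, we conclude that
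\begin{equation}\label{gain}
L_1^y\ge(1+\rho/2)\big(\tilde\ell_1(y)-\rho\alpha/16\big)\quad\mbox{for almost every }y\in G .
\end{equation}

\medskip
{\it Step 4: a better function.} Let $f^*=gH/(1+\eta)$. Then $\mu(f^*)\le1$ and $f^*\le bB\le e^\La=b_\La$, so $f^*\in\mathcal C_\La$. By (\ref{g2}), (\ref{g3}), (\ref{2a}) and (\ref{Gc}),
$$\mu(gH\tilde\ell_11_G)\ge\alpha(1-\rho/16)-\eta-10\eta\alpha .$$
Using (\ref{gain}), (\ref{g1}) and $\alpha\ge1$, we get
$$A_1(f^*)\ge\frac{\mu(gHL_11_G)}{1+\eta}\ge\alpha\,\frac{(1+\rho/2)(1-\rho/8-12\eta)}{1+\eta}.$$
Since $\rho\le1/512$ and $\eta/\rho\to0$, this exceeds $\alpha(1+\rho/4)$ for $\La$ large. This is (\ref{goal}).
\end{proof}

\subsection{Summing over the scales}
\begin{proof}[Proof of Theorem \ref{lower}]
Put $a_j=(2^jv(te^{-2^j}))^{1/2}$. Then $j$ is regular if and only if $2^ia_i\le2^ja_j$ for all $i\le j$. For any $j$, an index $i\le j$ that maximizes $2^ia_i$ is regular, and $a_j\le2^{i-j}a_i$. Hence $\sum_ja_j\le2\sum_{j\ \rm regular}a_j$. Splitting the integral (\ref{V}) at the points $2^{j/2}$ gives
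\begin{equation}\label{reg}
\sqrt{V(t)}\le\sqrt{v(t)}+(\sqrt2-1)\sum_ja_j\le\sqrt{v(t)}+\sum_{j\ \rm regular}a_j .
\end{equation}

Let $j_*$ be the least integer such that every $\La\ge2^{j_*}$ is large enough for Propositions \ref{sud} and \ref{growth} and satisfies $64\La e^{-\La/2}\le3e^{-\kappa\La}$, and such that $3\sum_{j\ge j_*}e^{-\kappa2^j}\le e^{-z}$. Then $2^{j_*}\le Cz$, so the indices $j<j_*$ contribute at most $C\sqrt{zv(t)}$ to (\ref{reg}). Sort the regular indices $j\ge j_*$ by their residue modulo $n_0$. One of the classes, say $j_1<j_2<\dots$, satisfies
\begin{equation}\label{class}
n_0\sum_ka_{j_k}\ge\sqrt{V(t)}-C\sqrt{zv(t)} .
\end{equation}

Put $\alpha_0=0$ and $\sqrt{\alpha_k}=c_1(a_{j_1}+\dots+a_{j_k})$. We show by induction that $M_{2^{j_k}}>\alpha_k$, discarding at step $k$ an event of probability at most $3e^{-\kappa\La}$, where $\La=2^{j_k}$. Write $a=a_{j_k}$.

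If $\alpha_{k-1}<a^2/(16K)$, Proposition \ref{sud}(b) gives $\sqrt{M_\La}\ge a/(2\sqrt K)>\sqrt{\alpha_{k-1}}+c_1a$.

Otherwise $k\ge2$. Since $2^{j_{k-1}}\le\kappa\La$, the induction hypothesis gives $M_{\kappa\La}>\alpha_{k-1}$. By regularity $\sqrt{\alpha_{k-1}}\le\sum_{i<j_k}a_i\le2\La a$, so $\alpha_{k-1}\le\La^4v(te^{-\La})$. Proposition \ref{growth} now gives $\sqrt{M_\La}>\sqrt{\alpha_{k-1}}+c_1a$.

So $\sqrt{L_t^*}\ge c_1\sum_ka_{j_k}$ with probability at least $1-e^{-z}$, and (\ref{low1}) follows from (\ref{class}). The argument also applies when $V$ is infinite. Letting $z\to\infty$ then gives $L^*_t=\infty$ almost surely.

It remains to prove (\ref{low2}). If $c\sqrt{V(t)}\ge2C\sqrt{v(t)}$, then (\ref{low1}) with $z=1$ shows that $L_t^*\ge c^2V(t)/4$ with probability at least $1-e^{-1}\ge e^{-z}$. We use this bound or Proposition \ref{sud}(a), whichever has the larger threshold. In the opposite case $V(t)$ is at most a constant times $v(t)\le zv(t/z)$, and Proposition \ref{sud}(a) suffices. In both cases (\ref{low2}) holds after decreasing $c$.
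\end{proof}

\section{Application to L\'evy processes and random walks}
\subsection{Continuity of local times}
\begin{theo}\label{cont}
(a) Suppose that $V$ is finite, that $\mu$ has full support and that $u_m(x,\cdot)$ is continuous for all $m$ and $x$. Then almost surely the occupation measures have densities that are jointly continuous in $(t,y)$.

(b) Let $X$ be a L\'evy process as in Example \ref{examples}. If (\ref{test}) holds, then $X$ has jointly continuous local times. If (\ref{test}) fails, then almost surely $y\mapsto L^y_t$ is essentially unbounded for every $t>0$, and has no continuous version.
\end{theo}

\begin{proof}
(a) Fix $t$. The integrand in (\ref{V}) is monotone and integrable. Hence $v(m)\log(1/m)\to0$ as $m\to0$, and $V(m)\to0$ by dominated convergence. Apply (\ref{bern}) with $\ve=1/n$, $z=n$ and $m=m_n$ so small that the bracket is at most $n^{-2}$. We have $A_s(R_m|f|)\le L_t^*\mu(|f|)$, and $L_t^*<\infty$ by (\ref{up}). By (\ref{ell}) and the Borel--Cantelli lemma, almost surely for large $n$,
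$$\sup_{s\le t}\|L_s-\ell_s^{m_n}\|_{L^\infty(\mu)}\le(L^*_t+5440)/n .$$
The fields $\ell^{m_n}$ are jointly continuous and $\mu$ has full support. So they converge uniformly on $[0,t]\times E$, and the limit is the required density.

(b) The substitution $\lambda=e^{r^2}$ shows that (\ref{test}) is equivalent to $V(1)<\infty$. Apply (a) and Theorem \ref{lower}. A continuous density would have compact support and so would be bounded.
\end{proof}

Let $\bar\phi$ be the monotone rearrangement of $\phi(x)=(2u^1(0)-u^1(x)-u^1(-x))^{1/2}$. By \cite{BH,barlow}, joint continuity holds if and only if $\int_{0+}\bar\phi(x)x^{-1}(\log1/x)^{-1/2}dx<\infty$. This condition is therefore equivalent to (\ref{test}). Our proof does not use \cite{BH,barlow}.

\subsection{The law of the iterated logarithm}
Note that $V(t)\ge\frac12v(\sqrt t)\log t\to\infty$. When $V$ is finite we put, for large $t$,
$$z_t=\log\log V(t),\qquad\varphi(t)=V(t)+z_t\,v(t/z_t).$$

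\begin{theo}\label{lil}
(a) If Assumption \ref{B} holds and $V$ is finite, then almost surely
$$c\le\limsup_{t\to\infty}L_t^*/\varphi(t)\le C,$$
where $c,C>0$ depend only on $K$.

(b) Let $(S_k)$ be any recurrent discrete time random walk on a countable group. Put $N_n^*=\max_y\#\{k<n:S_k=y\}$ and $v(m)=\sum_{k\ge0}(\frac m{m+1})^{k+1}\P(S_k=S_0)$. Then almost surely $\limsup N^*_n/\varphi(n)$ lies between two positive numerical constants.
\end{theo}

\begin{proof}
(a) The function $\varphi$ is continuous, non-decreasing and unbounded. For large $n$ choose $t_n$ with $\varphi(t_n)=e^n$. Since $V\le\varphi\le(1+z_t)V$, we have $z_{t_n}=\log n+o(1)$. The upper bound follows from (\ref{up}) at $t_n$ with $z=2\log n$, the Borel--Cantelli lemma and monotonicity.

Next, $e=\varphi(t_n)/\varphi(t_{n-1})\le(1+o(1))t_n/t_{n-1}$, so eventually $t_{n-1}\le t_n/2$. Apply (\ref{low2}) with $z=\log n$ to the path on $[t_n/2,t_n]$. Given $\mathcal F_{t_{n-1}}$, the event $\{L^*_{t_n}\ge c\varphi(t_n)/3\}$ has probability at least $1/n$. L\'evy's conditional Borel--Cantelli lemma gives the lower bound.

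(b) Let $X$ be the rate one walk with jump chain $S$ and jump times $T_n\sim n$. Its function $v$ is the one stated. Given $S$, the variable $L^y_{T_n}$ is a sum of $\#\{k<n:S_k=y\}$ independent standard exponentials, and at most $n$ sites are visited. Chernoff's bound and the Borel--Cantelli lemma give
$$N_n^*/2-3\log n\le L^*_{T_n}\le2N_n^*+6\log n\quad\mbox{for large }n.$$
By recurrence $v\to\infty$, so $\log n=o(\varphi(n))$. Also $\varphi(2t)\le3\varphi(t)$ for large $t$. Now use (a) with $K=1$.
\end{proof}

If $v(t)\asymp t^\gamma$, then $\varphi(t)\asymp t^\gamma(\log\log t)^{1-\gamma}$. This is the normalization of \cite{kesten,DV,KKW}, obtained here from the diagonal of the resolvent alone.

\subsection{An example without homogeneity}
Let $X$ be the rate one simple random walk on an infinite, connected, locally finite directed graph in which every vertex has equal in-degree and out-degree. Undirected graphs are included. The out-degree is an invariant measure $\mu$. Multiplying the resolvent equation for $u=u_m(\cdot,y)$ by $\mu u$ and summing gives
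$$\frac1m\sum_x\mu(x)u(x)^2+\frac12\sum_{x\to x'}(u(x)-u(x'))^2=u(y).$$
Sum the differences of $u^2$ along an infinite self-avoiding path from $y$, ignoring orientations. The Cauchy--Schwarz inequality gives $u(y)^2\le2\sqrt{mu(y)}\sqrt{2u(y)}$, that is, $v(m)\le\sqrt{8m}$. By (\ref{up}), for all $t>0$ and $z\ge1$,
$$\P\Big(\max_y\frac1{\mu(y)}\int_0^t1_{\{X_s=y\}}ds>C\sqrt{tz}\Big)\le e^{-z},$$
with one numerical constant $C$ for all such graphs.

\section{Final remarks}
The integral in (\ref{V}) cannot be replaced by the contribution of the best single scale. For a symmetric L\'evy process with $\psi(\xi)\asymp|\xi|(\log|\xi|)^2$ at infinity, $v(m)\asymp1/\log(1/m)$ near $0$. Then $\sup_rr^2v(e^{-r^2})$ is finite, but $V$ and $L_1^*$ are infinite.

Some homogeneity is needed in Theorem \ref{lower}, since the supremum in (\ref{v}) may be attained in a region that the process is unlikely to reach before time $t$.

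Our results give orders of magnitude, and the constants have not been optimized. We leave open whether, for symmetric walks with $V(t)/v(t)\to\infty$, the function $v$ also determines $L_t^*$ up to a factor $1+o(1)$.

\end{document}
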